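# Capacity Scaling Laws in Dense Random Wireless Networks with Multiple Receive Antennas: Direct CSIR Is Order Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the Shannon capacity of a Poisson network of single-hop links with density $\lambda$, path loss exponent $\alpha$ and $N\asymp\lambda^\beta$ antennas per receiver. Lee, Baccelli and Heath obtained scaling laws for two particular receivers. In their laws, a constant rate per link needs $\beta=\alpha/2$ with channel state information at the receiver (CSIR) for the direct link only, and $\beta=1$ when nearby interfering channels are known as well. We optimize over all codes, schedules, power allocations and decoders. With direct CSIR, the capacity per unit area is $\Theta(\lambda\log(1+N/\lambda))$, uniformly in $N$, $\lambda$ and the signal-to-noise ratio. Hence $\beta=1$ already suffices. For every $\beta>0$, the same order remains optimal when receivers know every channel. This converse has no additive error per link, so it stays tight when the rate per link vanishes. For $\beta>1$ and knowledge of up to $N-1$ interferers, we also find the exact leading constant, which involves a maximum cut of the plane.

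## I. Introduction

When many device pairs share a band, a receive array can strengthen the desired signal or suppress interference. Suppression requires estimates of interfering channels, and these are costly in a dense network. It is therefore important to know what they are worth.

Most answers concern particular receivers. Under random access, the supportable link density grows as $N^{2/\alpha}$ with maximum ratio combining (MRC) [2]. It grows as $N$ with partial zero-forcing or MMSE reception [3], [4]. For $N=c\lambda^\beta$, Lee, Baccelli and Heath [1, Theorems 2 and 4] obtained the spectral efficiencies per link
$$\Theta\big(\log(1+\lambda^{\beta-\alpha/2})\big)\qquad\text{and}\qquad\Theta\big(\log(1+\lambda^{\frac\alpha2(\beta-1)})\big).$$
The first is for MRC with direct CSIR, and the second is for cancellation of the $N-1$ nearest interferers. These laws were extended to multiple streams in [5]. With bounded path loss and interference treated as noise, the order $\log(1+N/\lambda)$ was found in [6]. Guard zones are a classical way to exclude near interferers [7].

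These results do not bound what arbitrary codes can achieve. Optimal decoding is treated in [8], for Gaussian point-to-point codebooks. Converses for arbitrary inputs without transmitter knowledge of the fading, such as [9], [10], aim at degrees of freedom, and their additive errors would swamp a rate of order $N/\lambda$. If transmitters do know the fading, interference alignment gives linear growth even with one antenna [11].

We keep the network of [1] and let the codes depend on all node locations, but not on the fading. The contributions are as follows.

- **Direct CSIR (Theorem 1).** The capacity per link is $\Theta(\log(1+N/\lambda))$, including in the interference-limited limit. MRC attains this order under a schedule in which each link uses only its own two positions.
- **Local CSIR (Theorem 2).** For $\beta>1$ and knowledge of up to $N-1$ nearest interferers, we determine the capacity to within a factor $1+o(1)$.
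- **Global CSIR (Theorem 3).** For every $\beta>0$, knowledge of all channels improves on direct CSIR by at most a constant factor.

Thus the order gap between the two laws of [1] disappears once links may be scheduled. Direct CSIR beats the first law by a power of $\lambda$ whenever $\beta<\alpha/2$, and it beats the second whenever $\beta<1$. The order is settled for every $\beta\ge0$ and every CSIR level considered in [1].

The main tool for Theorem 3 is an approximate "less noisy" comparison, in the sense of [12], between arrays that see different path losses. Its proof uses two earlier ideas. Reeves and Pfister [13], [14] showed that a new Gaussian measurement is nearly Gaussian when the second difference of the mutual information is small. Truncating a second moment under the posterior is the method of [15].

Section II gives the model. Sections III, IV and V treat direct, local and global CSIR, and Section VI concludes. The lemmas are proved in the appendices.

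## II. Model

### A. Network Model

The transmitters $u_1,\dots,u_K$ are the points in the window $[0,\ell)^2$ of a Poisson process of density $\lambda$. Receiver $k$ is at $v_k=u_k+e_k$. The $e_k$ are independent and uniform on the annulus $1\le|e|\le R_{\rm d}$. Put $d_{kj}=|v_k-u_j|$.

### B. Signal Model

At time $t$, receiver $k$ observes
$$Y_k(t)=\sum_j d_{kj}^{-\alpha/2}h_{kj}(t)X_j(t)+Z_k(t),\qquad \alpha>2,$$
where all $h_{kj}(t)$ and $Z_k(t)$ are independent $\mathcal{CN}(0,I_N)$ vectors. Transmitter $j$ maps an independent uniform message $W_j$ of rate $R_j$ to a codeword with $\sum_{t=1}^n|X_j(t)|^2\le nS$.

All positions are known everywhere. Receiver $k$ knows $h_{kk}$, and it knows $h_{kj}$ for $j$ in the set $\mathcal N_k$ of its $L$ nearest interferers. Direct CSIR means $L=0$, and global CSIR means $L=\infty$.

### C. Sum Spectral Efficiency

Let $\mathcal C(\ell)$ be the sum capacity of this interference channel, given the positions. The optimal sum spectral efficiency per unit area is
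$$C_\Sigma^{(L)}=\lim_{\ell\to\infty}\frac{\mathbb E\,\mathcal C(\ell)}{\ell^2}=\inf_{\ell}\frac{\mathbb E\,\mathcal C(\ell)}{\ell^2}.\tag{1}$$
To justify (1), note that deleting links cannot hurt the remaining receivers, which can simulate the deleted signals. So sum capacity is subadditive over sets of links. Tile a large window by smaller ones, and bound each leftover link by
$$R_k\le\log(1+NS).\tag{2}$$

Logarithms are natural. The positive constants $c,C$ may change from line to line. In Sections IV and V we let $\lambda\to\infty$ with
$$N=\lceil c_0\lambda^\beta\rceil,\qquad S=S_0\lambda^s,\qquad c_0,S_0>0,\quad \beta,s\ge0.\tag{3}$$
The choice $s=0$ is a fixed signal-to-noise ratio (SNR). We omit the $o(n)$ terms in Fano's inequality.

## III. Direct CSIR

### A. Analytical Bounds

For a power vector $p$, define
$$\Gamma_k(p)=\frac{Np_kd_{kk}^{-\alpha}}{1+\sum_{j\notin\mathcal N_k\cup\{k\}}p_jd_{kj}^{-\alpha}}.$$

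**Lemma 1.** (i) If $L\le (N-1)/2$ and $p\in[0,S]^K$, the rates $\log(1+\Gamma_k(p)/4)$ are achievable.

(ii) For every $L$ and $0<a\le1$, every reliable code satisfies
$$R_k\le\log\frac1a+\frac{1+a}{n}\sum_t\mathbb E\log\big(2+\Gamma_k(p(t))\big),\qquad p_j(t)=|X_j(t)|^2 .$$

*Proof.* See Appendix A. ∎

Two of the converses use the following partition. Each vector $u_k-v_k$ has a component of at least $1/\sqrt2$ in one of the four axis directions. Assign link $k$ to one such direction. Tile the plane by squares of side $1/4$. A *lane* consists of the links with a given direction whose receivers lie in a given line of squares parallel to that direction.

For large $\ell$ there are at most $C\ell$ lanes. Each has squares $Q_1,\dots,Q_m$, with $m\le C\ell$, numbered along its direction. Let $\mathcal S_i$ be the links of the lane with receiver in $Q_i$, and let $\mathcal S_{\ge i}=\bigcup_{i'\ge i}\mathcal S_{i'}$. Then
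$$\tfrac14(1+i'-i)\le|u_j-v|\le C(1+i'-i)\qquad(v\in Q_i,\ j\in\mathcal S_{i'},\ i'\ge i).\tag{4}$$
A genie gives each receiver of $\mathcal S_i$ the messages and channels of all links outside $\mathcal S_{\ge i}$, and the receiver subtracts their signals. We call the result its *reduced observation*.

### B. Scaling Law

**Theorem 1 (Scaling law with direct CSIR).** There are $c,C>0$, depending only on $\alpha$ and $R_{\rm d}$, such that for all $N\ge1$, $\lambda\ge1$ and $S\ge1/\lambda$,
$$c\,\lambda\log\Big(1+\frac N\lambda\Big)\le C_\Sigma^{(0)}\le C\,\lambda\log\Big(1+\frac N\lambda\Big).$$

*Proof. Lower bound.* Activate a link, at power $S$, when two conditions hold modulo 1: its transmitter's abscissa lies in $[0,\frac14)$, and its receiver's abscissa lies in $[\frac12,\frac34)$. A fixed positive fraction of the links is active, because the abscissa of $e_k$ has positive density on $(-R_{\rm d},R_{\rm d})$.

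Every active transmitter is at distance at least $1/4$ from every active receiver. By the theorems of Slivnyak and Campbell, the mean interference at an active receiver is at most
$$S\lambda\int_{|x|\ge1/4}|x|^{-\alpha}dx=CS\lambda.$$
By Lemma 1(i) and Jensen's inequality, an active link has mean rate at least $\log(1+cN/\lambda)$. This gives the lower bound.

*A power inequality.* Fix a lane and a time. For $v\in Q_i$, set
$$V_i(v)=1+\sum_{j\in\mathcal S_{\ge i}}\frac{|X_j|^2}{|u_j-v|^{\alpha}},\qquad E_i=1+\sum_{i'\ge i}\sum_{j\in\mathcal S_{i'}}\frac{|X_j|^2}{(1+i'-i)^{\alpha}},\qquad b_i=\Big|\log\frac{E_i}{E_{i+1}}\Big|,$$
with $E_{m+1}=1$. By (4), $V_i(v)\asymp E_i$. Since $E_i\ge2^{-\alpha}E_{i+1}$, telescoping gives $\sum_ib_i\le Cm+\log E_1$. Hence
$$\frac1n\sum_t\sum_i\mathbb E\,b_i(t)\le Cm+\log(1+KS).\tag{5}$$

For $k\in\mathcal S_i$, put
$$\rho_k=\frac{d_{kk}^{-\alpha}|X_k|^2}{V_i(v_k)-d_{kk}^{-\alpha}|X_k|^2}\le\frac{C|X_k|^2}{E_i-|X_k|^2}.$$
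At most one index $k_*\in\mathcal S_i$ has $|X_{k_*}|^2>E_i/2$. For that index, $E_i-|X_{k_*}|^2\ge2^{-\alpha}E_{i+1}$. Therefore
$$\sum_{k\in\mathcal S_i\setminus\{k_*\}}\rho_k\le C,\qquad\log(1+\rho_{k_*})\le b_i+C.\tag{6}$$

*Upper bound for $N>\lambda$.* We have $\Gamma_k\le N\rho_k$ and $\log(2+N\rho)\le\log(2+N/\lambda)+\lambda\rho$. By (6),
$$\sum_{k\in\mathcal S_i}\log(2+\Gamma_k)\le|\mathcal S_i|\log(2+N/\lambda)+C\lambda+\log N+b_i .$$
Apply Lemma 1(ii) with $a=1$, sum over squares and lanes using (5), and let $\ell\to\infty$. This gives $C_\Sigma^{(0)}\le C\lambda\log(2+N/\lambda)+C\log N$. The second term is absorbed by the first.

*Upper bound for $N\le\lambda$.* Let $Y_k$ now be the reduced observation, and let $W$ denote all the messages. Fano's inequality and the chain rule give
$$nR_k\le I(W_k;Y_k)+I(h_{kk};Y_k\mid W)=I(W_k;Y_k)+N\sum_t\mathbb E\log(1+\rho_k(t)).\tag{7}$$
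Given $W$, the vectors $Y_k(t)$ are independent, with law $\mathcal{CN}(0,V_i(v_k)I_N)$ at each time. We construct one observation of small entropy from which every receiver of $\mathcal S_i$ can simulate this law.

Let $J_i=\lfloor\log E_i\rfloor$. By (4), the function $\log V_i(\cdot)-J_i$ lies in a fixed ball of $C^4(Q_i)$. Such a ball can be covered by $\exp(C\eta^{-1/2})$ sets of uniform diameter at most $\eta$, for $0<\eta\le1$ [16]. Common refinements give nested partitions $\mathcal P_0,\mathcal P_1,\dots$ of the ball. The cells of $\mathcal P_l$ have diameter at most $2^{-l}/N$, and $\log|\mathcal P_l|\le C(2^lN)^{1/2}$.

Fix $v$. Let $V^l$ be the infimum of the values of $V_i(v)$ compatible with $J_i$ and with the cell of $\mathcal P_l$ containing $\log V_i-J_i$. Then
$$V^l\le V^{l+1}\le V_i(v)\le e^{2^{-l}/N}V^l.$$
The densities $f_l$ of $\mathcal{CN}(0,V^lI_N)$ therefore satisfy $f_{l+1}\ge e^{-2^{-l}}f_l$. Put $a_l=\exp(-2^{1-l})$ for $l\ge0$, and $a_{-1}=0$. Then $a_lf_l$ increases to the density of $\mathcal{CN}(0,V_i(v)I_N)$.

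At each time, draw an independent level $\mathsf l$ with $\mathbb P(\mathsf l\le l)=a_l$. Let $O$ consist of $J_i$, $\mathsf l$ and the cell of $\mathcal P_{\mathsf l}$. When $\mathsf l=l$, sample from the density $(a_lf_l-a_{l-1}f_{l-1})/(a_l-a_{l-1})$, which is determined by $O$ and $v$. The sample has exactly the required law.

The messages are independent, and $(J_{i+1},\mathsf l)$ is independent of $W_{\mathcal S_i}$. Hence
$$\sum_{k\in\mathcal S_i}I(W_k;Y_k)\le I(W_{\mathcal S_i};O^n)\le H(O^n\mid J_{i+1}^n,\mathsf l^n)\le\sum_t\big(\mathbb E\,b_i(t)+C\sqrt N\big).$$
The last step uses $H(D)\le C+\mathbb E|D|$ for the integer $D=J_i-J_{i+1}$, together with $\mathbb P(\mathsf l=l)\le2^{2-l}$.

Combined with (5)–(7), this bounds the sum rate of a lane by $CN(m+\log(1+KS))$. Summing over lanes and letting $\ell\to\infty$ gives $C_\Sigma^{(0)}\le CN$. ∎

**Example 1.** For $\alpha=4$ and $N\asymp\lambda$, the direct-CSIR rate per link in [1] is of order $1/\lambda$. With the same receivers and the schedule above, the mean rate per link is of order one.

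## IV. Spectral Efficiency with Local CSIR

### A. A Cut Constant

A *pattern* is a periodic union $A$ of squares of some square grid. Let $u$ be uniform on a period, and let $e$ be an independent link displacement. Define
$$\nu(A)=\mathbb P(u\in A,\ u+e\notin A),\qquad\mu=\sup_A\nu(A).$$
The constant $\mu$ depends only on $R_{\rm d}$, and $1/4\le\mu\le1/3$. For the lower bound, color small squares at random with a large period. For the upper bound, complete $e$ to a cyclically oriented equilateral triangle. Its three edges have the same law, and at most one of them leaves $A$.

### B. Scaling Law

**Theorem 2 (Exact scaling law with local CSIR).** Assume (3) with $\beta>1$. Let $L+1=\lambda^{\gamma+o(1)}$ with $0\le\gamma\le\beta$, and put $\Delta=(\frac\alpha2-1)(1-\gamma)$. Then
$$\lim_{\lambda\to\infty}\frac{C_\Sigma^{(L)}}{\lambda\log\lambda}=
\begin{cases}\mu(\beta-1)+(1-2\mu)(\beta-1-\Delta)^++\mu(\beta-1-2\Delta)^+,&\gamma<1,\\[2pt]
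\min\{\beta-1-\Delta,\ \beta+s\},&\gamma\ge1.\end{cases}$$

*Proof. Lower bound.* Use Lemma 1(i) with $L'=\min\{L,\lfloor(N-1)/2\rfloor\}$, so that $L'+1=\lambda^{\gamma+o(1)}$. Around a typical receiver, take the disc of radius $r$ with $\lambda r^2=\lambda^{\gamma-\varepsilon}$. With probability tending to one, it contains at most $L'$ interferers. The sum of $d_{kj}^{-\alpha}$ outside it has mean at most $C\lambda r^{2-\alpha}$. Since $\varepsilon$ is arbitrary, the uncancelled path gains sum to at most $\lambda^{1+\Delta+o(1)}$ in probability, uniformly in $\ell$.

For $\gamma\ge1$, use power $S$ on every link and apply Fatou's lemma.

For $\gamma<1$, fix a pattern $A$. Use power $S$ for transmitters in $A$ and power $S\lambda^{-\Delta}$ for the others. A receiver outside $A$ is almost surely at positive distance from $A$, so its interference plus noise is at most $S\lambda^{1+o(1)}$ in probability. For a receiver in $A$ the bound is $S\lambda^{1+\Delta+o(1)}$. The resulting lower bounds on the exponent of $\Gamma_k$ are:

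| Link | Probability | Exponent |
|---|---|---|
| leaves $A$ | $\nu(A)$ | $\beta-1$ |
| stays on one side | $1-2\nu(A)$ | $\beta-1-\Delta$ |
| enters $A$ | $\nu(A)$ | $\beta-1-2\Delta$ |

Apply Fatou's lemma and let $\nu(A)\to\mu$.

*Upper bound.* Capping all powers at $S$ lowers $\log(2+\Gamma_k)$ by at most $p_k/S$. Lemma 1(ii) therefore gives
$$\mathcal C(\ell)\le(1+a)\max_{p\in[0,S]^K}\sum_k\log(2+\Gamma_k(p))+K\big(2+\log\tfrac1a\big).\tag{8}$$
Each summand is $O(\log\lambda)$. Discarding $O(\varepsilon\lambda\ell^2)$ summands thus changes the normalized bound by $O(\varepsilon)$.

Given $p$, let $q_0$ be the $\lceil\varepsilon\lambda\ell^2\rceil$-th largest power, or zero if there are too few links. Discard the summands with $p_k>q_0$. We may assume $q_0>0$, since otherwise the remaining $\Gamma_k$ vanish. Choose $\gamma'>\gamma$, and put $\Delta'=(\frac\alpha2-1)(1-\gamma')$.

Suppose first that $\gamma\ge1$. By (1), we may take $\lambda\ell^2=\lambda^{\gamma'}$. Since $L+1=o(\lambda\ell^2)$, every denominator is at least $c\varepsilon\lambda\ell^{2-\alpha}q_0$. So the remaining links have $\Gamma_k\le\min\{C_\varepsilon\lambda^{\beta-1-\Delta'},NS\}$. Let $\lambda\to\infty$, and then $\varepsilon,a\to0$ and $\gamma'\downarrow\gamma$.

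Now suppose that $\gamma<\gamma'<1$, and fix $\ell$. Discard the links whose receivers are outside the window, a mean fraction $O(1/\ell)$. Divide the window into square tiles of side $r$, where $\lambda r^2\sim\lambda^{\gamma'}$. Let $q(\tau)$ be the $\lceil\varepsilon\lambda r^2\rceil$-th largest power in tile $\tau$, again zero if undefined. Discard the summands whose transmitter lies in a tile $\tau$ and has power above $q(\tau)$.

Since $L+1=o(\lambda r^2)$, a remaining link from tile $\tau$ to tile $\tau'$ satisfies
$$\Gamma_k\le C_{\varepsilon,\ell}\,\frac{N\min\{q(\tau),q_0\}}{\lambda\max\{q_0,\lambda^{\Delta'}q(\tau')\}}.$$
Define $f(\tau)\in[0,1]$ so that $q_0\lambda^{-\Delta'(1-f(\tau))}$ is the point of $[q_0\lambda^{-\Delta'},q_0]$ nearest to $q(\tau)$. Then
$$\log(2+\Gamma_k)\le\varphi\big(f(\tau)-f(\tau')\big)\log\lambda+C_{\varepsilon,\ell},\qquad\varphi(x)=(\beta-1-\Delta'+\Delta'x)^+.$$

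Sum $\varphi(f(\tau)-f(\tau'))$ over all links with both ends in the window. The sum is convex in $f$, so it is maximized by the indicator of a union $A$ of tiles. If $n_+$ of these links leave $A$ and $n_-$ enter it, the sum is at most
$$K\varphi(0)+n_+\big(\varphi(1)-\varphi(0)\big)+n_-\big(\varphi(-1)-\varphi(0)\big).$$

For fixed $A$, the counts $n_\pm$ are Poisson. Their means are equal by symmetry, and are at most $\mu\lambda\ell^2$ because $A$ can be extended periodically. There are only $2^{O(\lambda^{1-\gamma'})}=e^{o(\lambda)}$ sets $A$. By a Chernoff bound, all the counts are simultaneously within $\varepsilon\lambda\ell^2$ of their means, except on an event of exponentially small probability. By Cauchy–Schwarz, that event contributes negligibly to the mean of (8).

Since $\varphi(1)+\varphi(-1)\ge2\varphi(0)$, we obtain
$$\limsup_{\lambda\to\infty}\frac{C_\Sigma^{(L)}}{\lambda\log\lambda}\le(1+a)\big[\mu\varphi(1)+(1-2\mu)\varphi(0)+\mu\varphi(-1)\big]+O(\varepsilon+1/\ell).$$
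Let $\varepsilon,a\to0$, $\ell\to\infty$ and $\gamma'\downarrow\gamma$. ∎

**Example 2.** With direct CSIR, the limit changes slope at $\beta=\alpha/2$ and at $\beta=\alpha-1$. It equals the constant-power exponent $(\beta-\alpha/2)^+$ of [1] exactly when $\beta\ge\alpha-1$. For $L=N-1$ and large $s$, the limit is $\frac\alpha2(\beta-1)$. So for $\beta>1$, no code improves the exponent in [1, Theorem 4].

## V. Effect of Global CSIR

With $L=\infty$, Lemma 1(ii) ignores all interference, so a different argument is needed. We show that one virtual receiver with $O(N)$ antennas can stand in for all the receivers in a square.

### A. Comparison of Antenna Arrays

Let $X$ be a finitely supported random vector, and let $w$ be a vector of positive gains. A *$w$-antenna* $\mathsf A_w$ observes the coefficients $(\sqrt{w_j}h_j)_j$ and the output $\sum_j\sqrt{w_j}h_jX_j+Z$. Here $h_j$ and $Z$ are fresh independent $\mathcal{CN}(0,1)$ variables. Write $\mathsf A_w^M$ for $M$ such antennas with the same input, and put $\|x\|_w^2=\sum_jw_j|x_j|^2$.

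We will use a simple *mixing property*. If $w=\sum_lc_lw_l$ is a convex combination, then $\mathsf A_w^M$ can be computed from $(\mathsf A_{w_l}^M)_l$ by adding the observations with weights $\sqrt{c_l}$.

**Lemma 2.** For each $\kappa\ge1$ there are an integer $q$ and a constant $C$ with the following property. If $w/\kappa\le w'\le\kappa w$, then every finitely supported pair $(U,X)$, in any dimension, satisfies
$$I(U;\mathsf A_{w'}^N)\le I(U;\mathsf A_w^{qN})+CN^{239/240}\,\mathbb E\log^2(e+\|X\|_w^2).$$

*Proof.* See Appendices B and C. ∎

The error is sublinear in $N$ and only polylogarithmic in the power. Both features are needed below.

### B. Scaling Law

**Theorem 3 (Scaling law with arbitrary CSIR).** Assume (3). If $\beta>0$, then uniformly over $0\le L\le\infty$,
$$\frac{C_\Sigma^{(L)}}{\lambda}=\Theta\big(\log(1+\lambda^{\beta-1})\big).$$
If $\beta=0$, the same holds uniformly over $L\le\lambda/10$.

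*Proof.* Theorem 1 gives the lower bound. For $\beta>1$, (2) gives the upper bound.

Suppose that $\beta=0$. Call a receiver exceptional if fewer than $L$ interferers are at distance less than $1/4$ from it. By (4), the genie removes every interferer whose channel is known to a non-exceptional receiver. So the proof of Theorem 1 bounds the total rate of these receivers by $CN$ per unit area. As $\ell\to\infty$, the exceptional links form a mean fraction at most $e^{-c\lambda}$, because $\pi/16>1/10$. By (2), they are negligible.

It remains to prove $C_\Sigma^{(\infty)}=O(N)$ for $0<\beta\le1$. Set $T=\lceil N^{1/500}\rceil$, and fix an integer $P\ge2$ with $P\beta/250\ge6+s$. Fix a lane and a square $Q_i$. Write $\mathbf A_w^M$ for $n$ uses of $\mathsf A_w^M$ with inputs $(X_j(t))_{j\in\mathcal S_{\ge i}}$. The reduced observation of receiver $k$ is $\mathbf A^N_{g(v_k)}$, where $g_j(v)=|u_j-v|^{-\alpha}$.

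*Step 1: one receiver per subsquare.* Divide $Q_i$ into $T^2$ equal subsquares. Consider one of them, $\sigma$, with center $v_0$, and put $z=T(v-v_0)\in[-1,1]^2$ for $v\in\sigma$. Let $r$ be the number of multi-indices $\nu$ with $1\le|\nu|<P$, and define
$$b_{\nu,\pm}=g(v_0)\pm\frac{r\,\partial^\nu g(v_0)}{T^{|\nu|}\nu!},\qquad\hat g(v)=\sum_{\nu,\pm}\frac{1\pm z^\nu}{2r}\,b_{\nu,\pm}.$$
By (4), $|\partial^\nu g_j|\le C_\nu g_j$ on $Q_i$. So $g(v_0)/2\le b_{\nu,\pm}\le2g(v_0)$ for large $T$. The convex combination $\hat g$ is the Taylor polynomial of $g$, and hence $|\sqrt{g_j}-\sqrt{\hat g_j}|\le CT^{-P}$ on $\sigma$.

Split the output of receiver $k$ into two parts, each carrying half of the noise. The first has amplitudes $\sqrt{\hat g_j(v_k)}$, and the second has the remaining amplitudes. Reveal both. The second part has mean signal power at most $CKST^{-2P}$ per antenna, so it conveys at most $CnNKST^{-2P}$ nats. By the mixing property, the first part can be computed from $\mathbf O_\sigma=(\mathbf A^N_{2b_{\nu,\pm}})_{\nu,\pm}$.

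Let $W_\sigma$ be the messages of the links of $\mathcal S_i$ with receiver in $\sigma$. Summing over these links, and using independence of the messages,
$$n\sum_k\big(R_k-CNKST^{-2P}\big)\le I(W_\sigma;\mathbf O_\sigma).\tag{9}$$

*Step 2: one receiver per square.* For $j\in\mathcal S_{i'}$ with $i'\ge i$, and $0\le l\le\lceil\log_2m\rceil$, put
$$\omega_j^{i,l}=\exp\big(-2^{-l}(i'-i)\big),\qquad w^i=\sum_lc_l\,\omega^{i,l},$$
where the weights $c_l$ are proportional to $2^{-\alpha l}$ and sum to one. The terms with $2^l\asymp1+i'-i$ dominate, so $w_j^i\asymp(1+i'-i)^{-\alpha}$. By (4), every $2b_{\nu,\pm}$ is within a fixed factor $\kappa$ of $w^i$.

The observation $\mathbf O_\sigma$ consists of $2r$ blocks of $N$ antennas at each of $n$ times. Replace these blocks one at a time by blocks of $qN$ antennas with gains $w^i$. At each replacement, apply Lemma 2 conditionally on all the other blocks. Since $w^i\le1$ and $\log^2(e+x)$ is concave, we get, with $M=2rqN$,
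$$I(W_\sigma;\mathbf O_\sigma)\le I(W_\sigma;\mathbf A^M_{w^i})+CnN^{239/240}\log^2(e+KS).\tag{10}$$
Let $\mathbf B_i=(\mathbf A^M_{\omega^{i,l}})_l$. Independence of the messages and the mixing property give
$$\sum_\sigma I(W_\sigma;\mathbf A^M_{w^i})\le I(W_{\mathcal S_i};\mathbf B_i).\tag{11}$$

*Step 3: telescoping along the lane.* Let $F_i=I(W_{\mathcal S_{\ge i}};\mathbf B_i)$, with $F_{m+1}=0$. Given $W_{\mathcal S_i}$, the observation $\mathbf B_i$ is equivalent to $\mathbf B_{i+1}$ with the noise variance in group $l$ multiplied by $\exp(2^{-l})$. This change cannot lower the output entropy, and it raises the noise entropy by $nM\sum_l2^{-l}\le2nM$. Thus $I(W_{\mathcal S_i};\mathbf B_i)\le F_i-F_{i+1}+2nM$. Summing over $i$ and bounding $F_1$ by the Gaussian capacity,
$$\sum_iI(W_{\mathcal S_i};\mathbf B_i)\le2nMm+nM(2+\log_2m)\log(1+KS).\tag{12}$$

Combining (9)–(12) over all lanes gives
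$$\frac{\mathcal C(\ell)}{N\ell^2}\le C\Big[1+\frac{\log\ell\,\log(1+KS)}{\ell}+\frac{T^2\log^2(e+KS)}{N^{1/240}}+\frac{K^2S}{\ell^2T^{2P}}\Big].$$
By (1), we may take $\ell=\lambda$. Then $\mathbb EK^2\le2\lambda^6$, $T^2\le4N^{1/250}$ and $T^{2P}\ge c\lambda^{6+s}$. The means of the last three terms tend to zero, so $C_\Sigma^{(\infty)}=O(N)$. ∎

## VI. Conclusion

In a dense single-hop network without transmitter knowledge of the fading, the capacity per unit area has order $\lambda\log(1+N/\lambda)$. MRC with a fixed spatial schedule attains it. For polynomially growing arrays, knowledge of interfering channels changes only the constant. Theorem 2 determines that constant for $\beta>1$ and $L\le N-1$.

Two extensions beyond the CSIR range of [1] or the SNR range (3) are not proved here. For bounded $N$ and global CSIR, Theorem 3 and monotonicity in $N$ give only $c\le C_\Sigma^{(\infty)}\le\lambda^{o(1)}$. For $L>0$, our converses allow any polynomial growth of the SNR, but unlike Theorem 1 they are not uniform in it.

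## Appendix A: Proof of Lemma 1

(i) Use Gaussian codebooks. Project away the known interfering channels and apply MRC, as in [3]. The signal gain $G$ is Gamma distributed with shape at least $N-L$, so $\mathbb E\log G\ge\log((N-L)/2)\ge\log(N/4)$. Given the CSIR, the residual noise is independent of the input, and its variance is the denominator of $\Gamma_k$. Gaussian noise is the worst case for a Gaussian input. Convexity of $x\mapsto\log(1+be^x)$ completes the proof.

(ii) Reveal all other messages. After the known interferers are subtracted, the remaining noise is white Gaussian, with variance equal to the denominator of $\Gamma_k(p(t))$. The MRC output $\tilde Y$, scaled to unit noise, is a sufficient statistic. Its second moment given the inputs is $1+\Gamma_k$.

Following the duality method [17], bound its entropy using the density $\frac a\pi(1+|y|^2)^{-1-a}$. By Jensen's inequality,
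$$h(\tilde Y)\le\log(\pi/a)+(1+a)\mathbb E\log(2+\Gamma_k).$$
Subtract the noise entropy $\log\pi e$, sum over $t$, and apply Fano's inequality. ∎

## Appendix B: A Gaussian Approximation for One Antenna

Notation in this appendix and the next is local. Put
$$D_w(x,x')=1+\tfrac12\|x-x'\|_w^2,\qquad\Lambda=\mathbb E\log^2(e+\|X\|_w^2).$$
The next lemma is a conditional central limit estimate. The relative entropy bound in [14, Theorem 2] depends polynomially on the SNR, whereas we need logarithmic dependence.

**Lemma 3.** Let $\mathsf A_1,\mathsf A_2$ be two $w$-antennas with $I(\mathsf A_1;\mathsf A_2)\le\varepsilon$, and let $X'$ be an independent copy of $X$. Then, with an absolute constant $C$,
$$\mathbb E\big|\log D_w(X,X')-I(X;\mathsf A_1)\big|\le C\Lambda^{1/2}\varepsilon^{1/24}.$$

*Proof.* Absorb $\sqrt w$ into $X$. Write $\mathsf A_1=(h,Y)$ with $Y=h^TX+Z$. Let $\phi$ be the noise density and $p(y|h)$ the output density. Put $\iota=\log(\phi(Z)/p(Y|h))$, so that $\mathbb E\iota=I(X;\mathsf A_1)$.

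With the density $r(y)=\pi^{-1}(1+|y|^2)^{-2}$, we have
$$-|Z|^2\le\iota\le2\log(1+|Y|^2)+\log\frac{r(Y)}{p(Y|h)}.$$
The last ratio has mean one, so its logarithm has an exponential upper tail. Thus
$$\mathbb E\iota^2\le C\Lambda,\qquad\mathbb E\log^2D(X,X')\le C\Lambda.\tag{13}$$
We may therefore assume that $\delta=\varepsilon^{1/4}$ is positive and small.

*Step 1: distances concentrate.* For $i=1,2$, let $Y_i=h_i^TX+Z_i$ and $Y_i'=h_i^TX'+Z_i'$, and put $V_i=Y_i-Y_i'$. By data processing, $I(V_1;V_2)\le2\varepsilon$. Given $(X,X')$, the $V_i$ are independent $\mathcal{CN}(0,2D)$ variables, and $\cos(\sqrt{2t}\,\mathrm{Re}\,V_i)$ has conditional mean $e^{-tD}$. Pinsker's inequality gives
$$\mathrm{Var}\big(e^{-tD(X,X')}\big)\le2\sqrt\varepsilon\qquad(t>0).$$

Next, let $X''$ be a conditionally independent copy of $X$ given $\mathsf A_1$, and put $Y_2''=h_2^TX''+Z_2''$. Consider the law of $(h_2,Y_2,Y_2'')$ given $\mathsf A_1$. Its mean relative entropy with respect to the law of $(h_2,Y_2,Y_2')$ is $2I(\mathsf A_1;\mathsf A_2)$. The same test function gives
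$$\big|\mathbb Ee^{-tD(X,X'')}-\mathbb Ee^{-tD(X,X')}\big|\le2\sqrt\varepsilon.$$

Choose $m\ge1$ with $\mathbb Ee^{-D(X,X')/m}=e^{-1}$. Taking $t=1/m$ and $t=2/m$ shows that $\mathbb E(e^{-D/m}-e^{-1})^2\le C\sqrt\varepsilon$ for both pairs. Hence
$$\mathbb E\min\{|D/m-1|,1\}\le C\delta\quad\text{for both }(X,X')\text{ and }(X,X'').\tag{14}$$
By (13), (14) and Cauchy–Schwarz, $\log^2m\le C\Lambda$ and $\mathbb E|\log(D(X,X')/m)|\le C(\delta\Lambda)^{1/2}$. It remains to compare $\mathbb E\iota$ with $\log m$.

*Step 2: centering.* By (14), there is a point $x_0$ for which $B=\{x:D(x,x_0)\le2m\}$ has probability at least $1-C\delta$. Let $a=\mathbb E[X\mid X\in B]$, and define the $2\times2$ matrix
$$G(x,x')=m^{-1}\big(I_2+\mathrm{Gram}(x-a,x'-a)\big).$$
It is bounded on $B\times B$, and $D/m=\frac12(G_{11}+G_{22})-\mathrm{Re}\,G_{12}$.

Condition the independent pair on $B\times B$. Then $\mathbb E|D/m-1|\le C\delta$, and
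$$\mathbb E[D/m-1\mid X]=\tfrac12(G_{11}-1)+\tfrac12\mathbb E(G_{11}-1).$$
It follows that $\mathbb E[\,|G_{11}-1|\mid X\in B]\le C\delta$.

The pair $(X,X'')$ has the same marginals. For this pair, (14) now gives $\mathbb E[|\mathrm{Re}\,G_{12}|1_{B\times B}]\le C\delta$. With $\xi=(X-a)1_B(X)$, conditional independence also gives
$$\mathbb E[G_{12}^21_{B\times B}\mid\mathsf A_1]=m^{-2}\sum_{i,j}\big|\mathbb E[\xi_i\xi_j\mid\mathsf A_1]\big|^2\ge0.$$
So on $B\times B$, the second moment of $\mathrm{Im}\,G_{12}$ is at most that of $\mathrm{Re}\,G_{12}$, which is at most $C\delta$. By Markov's inequality, the event
$$\mathcal G=\{\|G(X,X'')-I_2\|\le\delta^{1/3}\}$$
has probability at least $1-C\delta^{1/3}$.

*Step 3: a truncated second moment.* Let $g(y|h)$ be the $\mathcal{CN}(h^Ta,m)$ density, and put $\mathcal L=p(Y|h)/g(Y|h)$. Given $h$, the joint density of $(X,X'',Y)$ is
$$\mathbb P(x)\,\mathbb P(x'')\,\phi(y-h^Tx)\,\phi(y-h^Tx'')/p(y|h).$$
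Hence $\mathbb E[\mathcal L1_{\mathcal G}]$ is the sum, over the pairs in $\mathcal G$ and with weights $\mathbb P(x)\mathbb P(x'')$, of
$$\mathbb E_h\int\frac{\phi(y-h^Tx)\,\phi(y-h^Tx'')}{g(y|h)}\,dy=\frac{1}{\det G\,\big(\mathbf 1^*G^{-1}\mathbf 1-1\big)}.$$
To verify this identity, shift $y$ by $h^Ta$. The mean of the numerator is then the $\mathcal{CN}(0,mG)$ density at $(y,y)$, and a Gaussian integral remains.

The right side is smooth near $G=I_2$, where it equals one. So $\mathbb E[\mathcal L1_{\mathcal G}]\le1+C\delta^{1/3}$. Also $\mathbb E[1/\mathcal L]=1$ and $(\log x)^2\le x+1/x-2$. Therefore
$$\mathbb E[(\log\mathcal L)^21_{\mathcal G}]\le C\delta^{1/3}.$$

Finally, $Z_0=(Y-h^Ta)/\sqrt{mG_{11}}$ has law $\mathcal{CN}(0,1)$, and
$$\iota-\log m+|Z|^2-|Z_0|^2=(G_{11}-1)|Z_0|^2-\log\mathcal L.$$
On $\mathcal G$, the right side contributes at most $C\delta^{1/6}$ in absolute mean. Off $\mathcal G$, the left side contributes at most $C\delta^{1/6}\Lambda^{1/2}$, by (13) and Cauchy–Schwarz. Thus $|\mathbb E\iota-\log m|\le C\Lambda^{1/2}\varepsilon^{1/24}$. ∎

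## Appendix C: Proof of Lemma 2

Constants may depend on $\kappa$. The values of $\Lambda$ for $w$ and $w'$ are comparable.

*Step 1: a single antenna.* Let $\varepsilon>0$ bound the sum of $I(\mathsf A_1;\mathsf A_2)+I(\mathsf A_1;\mathsf A_2\mid U)$ over the two gain vectors $w$ and $w'$. We claim that, for an integer $q_0=q_0(\kappa)$,
$$I(U;\mathsf A_{w'})\le q_0\,I(U;\mathsf A_w)+C\Lambda^{3/5}\varepsilon^{1/120}.\tag{15}$$

Put $J=I(X;\mathsf A_w)$ and $J_u=I(X;\mathsf A_w\mid U=u)$. Let $x=J-J_U$, so that $\mathbb Ex=I(U;\mathsf A_w)$. Define $J'$, $J_u'$ and $x'$ in the same way for $w'$. By (13), $x$ and $x'$ have second moments at most $C\Lambda$. Set $\theta=\Lambda^{1/2}\varepsilon^{1/24}$ and $k=\lceil\theta^{-1/5}\rceil$. We may assume that $k$ is large, since otherwise (15) follows from (13).

Given $U$, draw $X_1,\dots,X_k$ independently from the conditional law of $X$. Independently of these and of $U$, draw $\tilde X_1,\dots,\tilde X_k$ from the law of $X$. Apply Lemma 3 both unconditionally and given $U$, averaging the conditional bound by Hölder's inequality. By Markov's inequality, outside an event of probability $Ck^3\theta\le Ck^{-2}$, the following statements and their analogues for $w'$ all hold:

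- $\log D_w(X_i,X_j)$ is within $1/k$ of $J_U$ for all $i\ne j$;
- $\log D_w(\tilde X_i,\tilde X_j)$ is within $1/k$ of $J$ for all $i\neq j$;
- $\log D_w(X_i,\tilde X_j)$ is within $1/k$ of $J$ for all $i,j$.

Work on this good event, and let $d=k^{-1}\sum_i(X_i-\tilde X_i)$. Then
$$\|d\|_w^2=\frac1{k^2}\sum_{i,j}\big[2D_w(X_i,\tilde X_j)-D_w(X_i,X_j)-D_w(\tilde X_i,\tilde X_j)\big]=e^J-e^{J_U}+O\Big(\frac{e^J+e^{J_U}}k\Big).$$
Nonnegativity gives $x\ge-C/k$. Hence $e^{-J}\|d\|_w^2=1-e^{-x}+O(1/k)$, and likewise for $w'$.

Because the gains are comparable, $\|d\|_{w'}^2\le\kappa\|d\|_w^2$, and both $|J-J'|$ and $|J_U-J_U'|$ are at most $\log\kappa+2/k$. Consequently,
$$1-e^{-x'}\le\kappa^2x^++C/k,\qquad x'\le x+2\log\kappa+4/k.$$
Use the first inequality when $x\le1/(4\kappa^2)$, and the second otherwise. In both cases $x'\le q_0x+C/k$ for a suitable integer $q_0$.

Take expectations. The bad event contributes at most $C\Lambda^{1/2}/k$ by Cauchy–Schwarz. Since $\Lambda^{1/2}/k\le\Lambda^{3/5}\varepsilon^{1/120}$, this proves (15).

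*Step 2: exchanging antennas.* Define
$$F(a,b)=I(X;\mathsf A_{w'}^a,\mathsf A_w^b),\qquad\tilde F(a,b)=I(X;\mathsf A_{w'}^a,\mathsf A_w^b\mid U).$$
Then $f=F-\tilde F$ equals $I(U;\mathsf A_{w'}^a,\mathsf A_w^b)$ and is nondecreasing in both arguments.

Let $\partial_a$ and $\partial_b$ denote forward differences. By (13), the first differences of $F$ and $\tilde F$ lie in $[0,C\Lambda^{1/2}]$. The quantity $-\partial_a^2F$ is the mutual information between two new $w'$-antennas given the existing ones, and so it is nonnegative. The analogous statements hold for $\partial_b^2$ and for $\tilde F$.

Apply (15) conditionally on the existing antennas, and average by Hölder's inequality:
$$\partial_af\le q_0\,\partial_bf+C\Lambda^{3/5}\big[-(\partial_a^2+\partial_b^2)(F+\tilde F)\big]^{1/120}.$$

Let $T=\lceil\sqrt N\rceil$, and let $\bar f(a,b)$ be the average of $f$ over the integer points of $[a,a+T)\times[b,b+T)$. By telescoping, each of the four second differences has average at most $C\Lambda^{1/2}/T$ in absolute value over such a box. Jensen's inequality gives
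$$\partial_a\bar f\le q_0\,\partial_b\bar f+C\Lambda T^{-1/120},\qquad|\partial_b^2\bar f|\le C\Lambda^{1/2}/T.$$
Therefore $\bar f(a+1,b)\le\bar f(a,b+q_0)+C\Lambda T^{-1/120}$. Iterating $N$ times,
$$f(N,0)\le\bar f(N,0)\le f(T,q_0N+T)+CN\Lambda T^{-1/120}.$$
Removing the last $T$ antennas of type $w'$ costs at most $CT\Lambda^{1/2}$. Since $T\le N$, the lemma follows with $q=q_0+1$. ∎
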